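\documentclass[aps,11pt,pre,nofootinbib,notitlepage]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eee}{\mathrm{e}}
\newcommand{\ddd}{\mathrm{d}}

\begin{document}

\title{A short proof of the large deviation principle for additive functionals
of Brownian motion with resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the large deviation principle for additive functionals of Brownian
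motion with Poissonian resetting, stated by den Hollander, Majumdar, Meylahn and Touchette.
Their variational formula for the rate function is false as printed, because it does not require
the reset periods to fill the available time. We prove the principle with the corrected formula,
(1) for every functional that is well defined, without moment assumptions, and (2) with the
upper bound for all closed sets. No other large deviation theorem is used. The lower bound comes
from the law of large numbers. The upper bound comes from a geometric series and the fact that a
Brownian Feynman--Kac expectation that is integrable in time is also bounded in time.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns a Brownian motion (BM) that is sent back to the origin at rate $r>0$. Call a
\emph{cycle} a pair $(\tau,W)$ consisting of a duration $\tau>0$ and a continuous path
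$(W_t)_{t\geq0}$. Let $P=\cE_r\otimes\PP_0$, where $\cE_r$ is the exponential distribution with
rate $r$ and $\PP_0$ is the law of standard BM started at $0$. Take a sequence of cycles
$(\tau_i,W^i)_{i\geq1}$ with law $\PP_r=P^{\otimes\N}$, and put $\sigma_0=0$ and
$\sigma_i=\tau_1+\dots+\tau_i$. \emph{Reset Brownian motion} (rBM) is the process
$W^r_t=W^i_{t-\sigma_{i-1}}$, $t\in[\sigma_{i-1},\sigma_i)$. Its additive functionals and their
generating functions are
\begin{equation}
F_T=\int_0^T f(W^r_t)\,\ddd t,\qquad G_r(k,T)=\EE_r\big[\eee^{kF_T}\big]\in(0,\infty].
\end{equation}
The subscript $0$ refers to the same quantities for BM without resetting. We assume only that the
Borel function $f\colon\R\to\R$ is locally integrable. This is necessary and sufficient for $F_T$
to be defined almost surely for all $T$ (see Appendix~\ref{app:facts}).

The process was introduced in \cite{EM11}, and the literature on it is reviewed in \cite{EMS20}.
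A renewal formula expressing $G_r$ in terms of $G_0$ was found in \cite{MST15}. Den Hollander,
Majumdar, Meylahn and Touchette \cite[Theorem II.2]{HMMT19} stated that $T^{-1}F_T$ satisfies a
weak large deviation principle (LDP) when each $G_0(\cdot,T)$ is finite near $0$, and gave a
variational formula for the rate function. Their argument, which they describe as informal,
combines the theorems of Cram\'er and Sanov with the contraction principle. It does not treat the
unfinished cycle at time $T$, and the resulting formula needs a correction
(Remark~\ref{rem:correction}).

The closest rigorous result that we know of is due to Zamparo \cite[Theorem 3.3]{Z22}. He allows
general processes and reset laws. In our setting he obtains parts (b) and (c) of
Theorem~\ref{thm:main} below under the hypothesis
\begin{equation}
\label{eq:hyp}
\limsup_{t\to\infty}t^{-1}\log G_0(k,t)\leq r+\lambda_r(k)\qquad\forall\,k\in\R,
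\end{equation}
with $\lambda_r$ as in \eqref{eq:lambda}. This hypothesis controls the unfinished cycle, and he
verifies it for classes of functionals that include the three examples of \cite{HMMT19}. His lower
bound is deduced from his LDP for renewal-reward processes \cite{Z23}, which in turn rests on the
sharp form of Cram\'er's theorem for pairs of durations and rewards.

Our aim is a direct proof that covers every $f$ and includes the variational formula. It needs two
lemmas. The first computes the Legendre transform of the entropy cost of changing the law of a
cycle. Only bounded cycles are needed for this, so that the unfinished cycle is harmless in the
lower bound. The second shows that \eqref{eq:hyp} always holds for rBM, and settles the upper bound.

Several ideas are borrowed. Entropy per unit time is the rate function for renewal processes in
\cite{LMZ11,MZ14}. It appears for reset processes, with the correct time constraint, in the
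non-rigorous analysis of Monthus \cite{M21}. Truncating and then passing to the dual identity is the
approach of Cerf and Petit \cite{CP11} to Cram\'er's theorem. The entropy method for lower bounds
\cite{Y22} and the reduction of closed sets to two half-lines \cite[Section 2.2]{DZ98} are
classical. The second lemma is an estimate of Harnack type and, like those of Aizenman and Simon
\cite{AS82}, uses the moment bound of Khas'minskii \cite{K59}. What we add is its proof by two exit
times, and the combination of these ideas into a proof that bypasses the large deviation theory of
renewal-reward processes.

The theorem is stated in Sec.~\ref{sec:thm} and proved in
Secs.~\ref{sec:lemmas}--\ref{sec:bounds}. Sec.~\ref{sec:appl} contains two applications, which are
not needed for the proof. The textbook facts that we use are listed in Appendix~\ref{app:facts}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
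\section{Main theorem}
\label{sec:thm}

The rate function has two descriptions. The first uses the contribution
$X=\int_0^\tau f(W_t)\,\ddd t$ of a single cycle. For $k,s\in\R$, put
\begin{equation}
\label{eq:lambda}
\begin{gathered}
z(k,s)=\EE_P\big[\eee^{kX-s\tau}\big]=r\int_0^\infty\ddd t\,\eee^{-(r+s)t}\,G_0(k,t),\\
\lambda_r(k)=\inf\{s\in\R\colon z(k,s)<1\},
\end{gathered}
\end{equation}
with $\inf\emptyset=\infty$. The function $s\mapsto z(k,s)$ is non-increasing, is strictly
decreasing where it is finite, and tends to $\infty$ as $s\to-\infty$. Hence
$\lambda_r(k)>-\infty$, $\lambda_r(0)=0$, and
\begin{equation}
\label{eq:threshold}
z(k,s)>1\quad\text{for }s<\lambda_r(k),\qquad z(k,s)<1\quad\text{for }s>\lambda_r(k).
\end{equation}
The Legendre transform
\begin{equation}
\label{eq:chi}
\chi_r(\phi)=\lambda_r^*(\phi)=\sup\{k\phi-s\colon k\in\R,\ s>\lambda_r(k)\},\qquad\phi\in\R,
\end{equation}
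is non-negative, convex and lower semicontinuous.

The second description uses the three rate functions of \cite{HMMT19}:
\begin{itemize}
\item[(1)] For the frequency $n$ of the resets, $I_r(n)=n\log(n/r)-n+r$.
\item[(2)] For the distribution $\mu$ of the durations, $J_a(\mu)=h(\mu\mid\cE_a)$, where $a>0$ and
$h$ is relative entropy.
\item[(3)] For the mean contribution $u$ of the cycles of duration $t$,
$K_t(u)=\sup_{k\in\R}\{ku-\log G_0(k,t)\}$. (By convexity, rational $k$ suffice, so $K_t(u)$ is
jointly measurable.)
\end{itemize}
Let $\Phi(\phi)$ be the set of triples $(n,\mu,w)$, with $n>0$, $\mu$ a probability distribution on
$[0,\infty)$ and $w$ a $\mu$-integrable Borel function, such that
\begin{equation}
\label{eq:constraints}
n\int_0^\infty\mu(\ddd t)\,w(t)=\phi,\qquad n\int_0^\infty\mu(\ddd t)\,t=1.
\end{equation}
Define
\begin{equation}
\label{eq:V}
V_r(\phi)=\inf_{\Phi(\phi)}S_r,\qquad
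S_r(n,\mu,w)=I_r(n)+nJ_n(\mu)+n\int_0^\infty\mu(\ddd t)\,K_t(w(t)).
\end{equation}
Since $\log(\ddd\cE_n/\ddd\cE_r)(t)=\log(n/r)-(n-r)t$, the second constraint in
\eqref{eq:constraints} gives
\begin{equation}
\label{eq:merge}
I_r(n)+nJ_n(\mu)=nJ_r(\mu).
\end{equation}

\begin{theorem}
\label{thm:main}
Let $r>0$ and let $f$ be locally integrable.
\begin{itemize}
\item[(a)] $\chi_r$ is the lower semicontinuous envelope of $V_r$. The two functions are equal,
except possibly at the endpoints of the interval $\{\chi_r<\infty\}$.
\item[(b)] $T^{-1}F_T$ satisfies the LDP with speed $T$ and rate function $\chi_r$: for all open
$O\subset\R$ and all closed $C\subset\R$,
\begin{align}
\label{eq:lower}
\liminf_{T\to\infty}T^{-1}\log\PP_r(T^{-1}F_T\in O)&\geq-\inf_O\chi_r,\\
\label{eq:upper}
\limsup_{T\to\infty}T^{-1}\log\PP_r(T^{-1}F_T\in C)&\leq-\inf_C\chi_r.
\end{align}
\item[(c)] $\lim_{T\to\infty}T^{-1}\log G_r(k,T)=\lambda_r(k)$ for all $k\in\R$.
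\end{itemize}
\end{theorem}

The weak LDP of \cite{HMMT19} asks for \eqref{eq:upper} only when $C$ is compact. If $\lambda_r$ is
finite near $0$, then $\chi_r$ has compact level sets by \eqref{eq:chi}, and (b) is a strong LDP.

\begin{remark}
\label{rem:correction}
The formula printed in \cite[Theorem II.2]{HMMT19} omits the second constraint in
\eqref{eq:constraints}, has $J_r$ in place of $J_n$ in \eqref{eq:V}, and takes no envelope. In that
form it is false. For $f=1_{[0,\infty)}$, the triple $n=4r$, $\mu=\cE_r$, $w(t)=\EE_0[F_t]=t/2$
gives $\phi=2$ the finite cost $I_r(4r)$. But $T^{-1}F_T\leq1$, so the lower bound would fail on
$(1,\infty)$. The missing constraint says that the durations add up to $T$. We show in
Sec.~\ref{sec:occ} that the other two changes are needed as well.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two lemmas}
\label{sec:lemmas}

\subsection{Entropy per unit time}

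We use repeatedly the entropy inequality: for probability measures $\nu,\pi$ and a $\nu$-integrable
function $\psi$,
\begin{equation}
\label{eq:entropy}
\int\psi\,\ddd\nu\leq h(\nu\mid\pi)+\log\int\eee^{\psi}\,\ddd\pi.
\end{equation}
When $h(\nu\mid\pi)<\infty$, this is Jensen's inequality for $\eee^\psi/(\ddd\nu/\ddd\pi)$ under
$\nu$.

The \emph{size} of a cycle is $Y=\tau+\int_0^\tau|f(W_t)|\,\ddd t$, which is finite $P$-a.s. Let
$\cQ$ be the convex set of laws $Q$ of a cycle such that $h(Q\mid P)<\infty$ and $Q(Y\leq L)=1$ for
some $L<\infty$. Put
\begin{equation}
n_Q=\frac{1}{\EE_Q[\tau]},\qquad\phi_Q=n_Q\,\EE_Q[X],\qquad
U(\phi)=\inf\big\{n_Q\,h(Q\mid P)\colon Q\in\cQ,\ \phi_Q=\phi\big\}.
\end{equation}

\begin{lemma}
\label{lem:dual}
The function $U$ is convex, $\chi_r\leq V_r\leq U$, and $U^*=\lambda_r$.
\end{lemma}

\begin{proof}
\emph{Convexity.} Given $Q_1,Q_2\in\cQ$ and $a_1,a_2\geq0$ with $a_1+a_2=1$, put
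$n=\sum_ia_in_{Q_i}$ and $Q=n^{-1}\sum_ia_in_{Q_i}Q_i$. Then $n_Q=n$ and
$\phi_Q=\sum_ia_i\phi_{Q_i}$, while $n\,h(Q\mid P)\leq\sum_ia_in_{Q_i}h(Q_i\mid P)$ by the
convexity of relative entropy.

\emph{The bound $\chi_r\leq V_r$.} Let $(n,\mu,w)\in\Phi(\phi)$ have finite cost. The function
$\psi(t)=kw(t)-st-K_t(w(t))$ is $\mu$-integrable and is at most $\log G_0(k,t)-st$, so
$\int\eee^\psi\,\ddd\cE_r\leq z(k,s)$. Apply \eqref{eq:entropy} to $\mu$ and $\cE_r$, multiply by
$n$ and use \eqref{eq:merge}. This gives
\begin{equation}
\label{eq:weakdual}
S_r(n,\mu,w)\geq k\phi-s-n\log z(k,s),\qquad k,s\in\R.
\end{equation}
For $s>\lambda_r(k)$ the right-hand side is at least $k\phi-s$.

\emph{The bound $V_r\leq U$.} Disintegrate $Q\in\cQ$ as $\mu(\ddd t)\,Q_t(\ddd W)$ and put
$w(t)=\EE_{Q_t}[F_t]$ for $\mu$-a.e.\ $t$. Then $(n_Q,\mu,w)\in\Phi(\phi_Q)$. Taking $\psi=kF_t$ in
\eqref{eq:entropy} shows that $K_t(w(t))\leq h(Q_t\mid\PP_0)$. By \eqref{eq:merge} and the chain
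rule for relative entropy,
\begin{equation}
S_r(n_Q,\mu,w)\leq n_Q\Big[J_r(\mu)+\int_0^\infty\mu(\ddd t)\,h(Q_t\mid\PP_0)\Big]
=n_Q\,h(Q\mid P).
\end{equation}

\emph{The transform.} From $U\geq\chi_r=\lambda_r^*$ we get $U^*\leq\lambda_r$. Conversely, let
$s<\lambda_r(k)$. By \eqref{eq:threshold} and monotone convergence, there is an $L$ with
$z_L=\EE_P[\eee^{kX-s\tau};Y\leq L]\in(1,\infty)$. The law
\begin{equation}
\ddd Q=z_L^{-1}\,\eee^{kX-s\tau}\,1_{\{Y\leq L\}}\,\ddd P
\end{equation}
belongs to $\cQ$, and $U(\phi_Q)\leq n_Q\,h(Q\mid P)=k\phi_Q-s-n_Q\log z_L\leq k\phi_Q-s$. Hence
$U^*(k)\geq s$. Let $s\uparrow\lambda_r(k)$.
\end{proof}

\subsection{From integrable to bounded}

Below, $\EE^x$ is expectation for BM started at $x$, without resetting.

\begin{lemma}
\label{lem:bounded}
Let $q\colon\R\to\R$ be locally integrable, $Z_t=\int_0^tq(W_u)\,\ddd u$ and
$g_x(t)=\EE^x[\eee^{Z_t}]$. If $g_0$ is integrable on $[0,\infty)$, then
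$\sup_{t\geq0}g_0(t)<\infty$.
\end{lemma}

A random delay with a bounded density turns a value of $g_0$ into an integral. The weight collected
during the delay depends on its length, so we use two delays, and average over one of them while
keeping the weight of the other.

\begin{proof}
Choose $\epsilon\in(0,\tfrac12]$ with $\epsilon\int_{-1}^1|q(x)|\,\ddd x\leq\tfrac14$. Start $W$ at
$0$. Let $\rho_1$ be the time it takes to move a distance $\epsilon$, and $\rho_2$ the further time
it takes to move a distance $\epsilon$ from $W_{\rho_1}$. Put
\begin{equation}
\rho=\rho_1+\rho_2,\qquad H_1=\int_0^{\rho_1}|q(W_t)|\,\ddd t,\qquad
H_2=\int_{\rho_1}^{\rho}|q(W_t)|\,\ddd t.
\end{equation}
We need three observations.

(i) \emph{The times $\rho_1,\rho_2$ have a density bounded by some $B<\infty$, and $\rho_j$ is
independent of $(\rho_i,H_i)$ for $j\neq i$.} Both times have the law of $\rho_1$, which is
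dominated by the sum of the laws of the hitting times of $\pm\epsilon$, and these have a bounded
density. By the strong Markov property, the increments after $\rho_1$, and therefore $\rho_2$, are
independent of $(\rho_1,H_1,W_{\rho_1})$. By symmetry, $\rho_1$ is independent of $W_{\rho_1}$.
Since $(\rho_2,H_2)$ is a function of $W_{\rho_1}$ and those increments, it is independent of
$\rho_1$.

(ii) \emph{$\EE^0[\eee^{2H_i}]\leq2$ for $i=1,2$.} Each $H_i$ is an integral up to the exit from an
interval of length $2\epsilon$ inside $[-1,1]$. The Green function of such an interval is at most
$\epsilon$, so the integral has mean at most $\tfrac14$ from every starting point. Writing $H_i^m$ as
$m!$ times an integral over ordered times and using the Markov property, we get
$\EE^0[H_i^m]\leq m!\,4^{-m}$. Now sum the exponential series.

(iii) \emph{The function $\bar g=g_{-2\epsilon}+g_0+g_{2\epsilon}$, set to $0$ at negative times, is
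integrable.} Indeed, the strong Markov property gives
\begin{equation}
\int_0^\infty g_0(t)\,\ddd t\geq\EE^0\Big[\int_\rho^\infty\eee^{Z_t}\,\ddd t\Big]
=\sum_{x\in\{0,\pm2\epsilon\}}\EE^0\big[\eee^{Z_\rho};W_\rho=x\big]\int_0^\infty g_x(t)\,\ddd t,
\end{equation}
and the three coefficients are strictly positive.

Fix $T\geq0$. We have $\eee^{Z_{T\wedge\rho}}\leq\eee^{H_1+H_2}\leq\tfrac12(\eee^{2H_1}+\eee^{2H_2})$,
and so
\begin{equation}
\begin{aligned}
g_0(T)&=\EE^0\big[\eee^{Z_T};\rho>T\big]
+\EE^0\big[\eee^{Z_\rho}g_{W_\rho}(T-\rho);\rho\leq T\big]\\
&\leq\frac12\sum_{i=1}^2\EE^0\Big[\eee^{2H_i}\big(1+\bar g(T-\rho_1-\rho_2)\big)\Big].
\end{aligned}
\end{equation}
In the $i$-th term, integrate out the time $\rho_j$ with $j\neq i$. By (i) and (ii) we obtain
$g_0(T)\leq2(1+B\int_0^\infty\bar g(t)\,\ddd t)$, which is finite by (iii) and does not depend on $T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
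\section{Proof of the theorem}
\label{sec:bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Variational formula.} By Lemma~\ref{lem:dual}, $U$ is convex and $\inf U=-U^*(0)=0$. By
Fenchel--Moreau duality, its lower semicontinuous envelope is $U^{**}=\lambda_r^*=\chi_r$, and
$U=\chi_r$ except possibly at the endpoints of $\{\chi_r<\infty\}$. Since $\chi_r\leq V_r\leq U$,
this proves (a). It also shows that $\inf\chi_r=0$, and that $\inf_O\chi_r=\inf_OU$ for open $O$.

\emph{Lower bound.} Take $Q\in\cQ$ with $\phi_Q\in O$, and let $\QQ=Q^{\otimes\N}$. By the strong law
of large numbers, $\sigma_i/i\to1/n_Q$ and $F_{\sigma_i}/i\to\phi_Q/n_Q$ $\QQ$-a.s. Under $\QQ$ the
cycles have bounded size, so $T^{-1}F_T\to\phi_Q$ $\QQ$-a.s. Fix $n'>n_Q$ and put
$m=\lceil n'T\rceil$. The event
\begin{equation}
D_T=\{T^{-1}F_T\in O,\ \sigma_m>T\}
\end{equation}
depends only on the first $m$ cycles, and $\QQ(D_T)\to1$. Since $Q\ll P$, we have $\PP_r(D_T)>0$ for
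large $T$. Apply \eqref{eq:entropy} to $Q^{\otimes m}$ and $P^{\otimes m}$ with
$\psi=-1_{D_T}\log\PP_r(D_T)$, to get
\begin{equation}
-\QQ(D_T)\log\PP_r(D_T)\leq m\,h(Q\mid P)+\log2.
\end{equation}
The left-hand side of \eqref{eq:lower} is therefore at least $-n'h(Q\mid P)$. Letting
$n'\downarrow n_Q$ and optimising over $Q$, we get $-\inf_OU=-\inf_O\chi_r$.

\emph{Upper bound.} Let $s>\lambda_r(k)$ and $g(t)=\eee^{-(r+s)t}G_0(k,t)$. Then
$r\int_0^\infty g(t)\,\ddd t=z(k,s)<1$, so $g$ is bounded by Lemma~\ref{lem:bounded} with $q=kf-r-s$.
Summing over the number $m$ of resets in $[0,T]$, and writing $*$ for convolution, we find
\begin{equation}
\label{eq:series}
\eee^{-sT}G_r(k,T)=\sum_{m=0}^\infty r^m g^{*(m+1)}(T)\leq\frac{\sup g}{1-z(k,s)}.
\end{equation}
By Markov's inequality, for every $c\in\R$,
\begin{equation}
\label{eq:markov}
\PP_r\big(kT^{-1}F_T-s>c\big)\leq\frac{\sup g}{1-z(k,s)}\,\eee^{-cT}.
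\end{equation}
Let $C$ be closed. We may assume that $\inf_C\chi_r>0$. Fix $0<c<\inf_C\chi_r$ and a point $\phi_0$
with $\chi_r(\phi_0)<c$. If $C_+=C\cap[\phi_0,\infty)$ is non-empty, let $\phi_+>\phi_0$ be its least
element. By \eqref{eq:chi}, there are $k$ and $s>\lambda_r(k)$ with $k\phi_+-s>c$. Since
$k\phi_0-s\leq\chi_r(\phi_0)<c$, we have $k>0$, so $k\phi-s>c$ on all of $C_+$. Hence
\eqref{eq:markov} bounds $\PP_r(T^{-1}F_T\in C_+)$ by a constant times $\eee^{-cT}$. The set
$C\cap(-\infty,\phi_0]$ is treated in the same way. Letting $c\uparrow\inf_C\chi_r$, we get
\eqref{eq:upper}.

\emph{Generating function.} By \eqref{eq:series}, the upper limit in (c) is at most $\lambda_r(k)$.
On the other hand, $G_r(k,T)\geq\eee^{(k\phi-|k|\delta)T}\,\PP_r(|T^{-1}F_T-\phi|<\delta)$ for all
$\phi\in\R$ and $\delta>0$. By \eqref{eq:lower}, the lower limit is at least
$\chi_r^*(k)\geq U^*(k)=\lambda_r(k)$.
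\end{proof}

\begin{remark}
The boundedness of $g$ for all $s>\lambda_r(k)$ implies \eqref{eq:hyp}. This is the only step that
uses the Brownian nature of the path, and it fails for general processes. Take $W_t=t$, and choose
$f$ whose primitive vanishes outside the intervals $[j-\delta_j,j+\delta_j]$, $j\geq1$, and has
maximum $j$ on the $j$-th interval, attained at $j$. If the $\delta_j$ are small enough, then
$z(r+2,1)\leq\frac{r}{r+1}+2r\sum_j\delta_j\eee^{(r+2)j}<1$, so that $\chi_r(1)\geq r+1$. But
$\PP_r(F_j=j)\geq\eee^{-rj}$, which violates \eqref{eq:upper} for $C=\{1\}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two applications}
\label{sec:appl}

\subsection{Positive occupation time}
\label{sec:occ}

Let $f=1_{[0,\infty)}$. L\'evy's arcsine law gives $z(k,s)=r/\sqrt{(r+s)(r+s-k)}$ when both factors
under the root are positive, and $z(k,s)=\infty$ otherwise. Therefore
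\begin{equation}
\lambda_r(k)=\tfrac12\big(k-2r+\sqrt{k^2+4r^2}\,\big),\qquad
\chi_r(\phi)=r(1-b),\quad b=2\sqrt{\phi(1-\phi)},
\end{equation}
for $\phi\in[0,1]$, and $\chi_r=\infty$ elsewhere. This is the rate function that \cite{HMMT19}
obtains from the exact density. It shows that the last two changes in Remark~\ref{rem:correction}
cannot be dropped.

First, let $\phi\in(0,1)$. Choosing $r+s=n/(2-2\phi)$ and $r+s-k=n/(2\phi)$ in \eqref{eq:weakdual}, we
get $S_r\geq I_r(n)-n\log b$ on $\Phi(\phi)$. By \eqref{eq:merge}, writing $J_r$ for $J_n$ in
\eqref{eq:V} adds a second term $I_r(n)$. The infimum would then be at least
\begin{equation}
\inf_{n>0}\{2I_r(n)-n\log b\}=2r(1-\sqrt b\,)=\chi_r(\phi)+r(1-\sqrt b\,)^2,
\end{equation}
which is too large unless $\phi=\tfrac12$.

Second, for $t>0$ we have $F_t<t$ $\PP_0$-a.s., so $K_t(u)=\infty$ for $u\geq t$. A triple of finite
cost thus has $w(t)<t$ for $\mu$-a.e.\ $t$, and hence $\phi<1$. So $V_r(1)=\infty$, whereas
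$\chi_r(1)=r$.

\subsection{Flat branch of the rate function}

The printed formula is used in \cite[Theorem III.2]{HMMT19} to show that the rate function can
vanish on a half-line. That result remains true, and needs no second moment condition.

\begin{corollary}
Suppose that $f\geq0$, that $T^{-1}\EE_0[F_T]\to\infty$, and that
$\phi^*_r=\lim_{T\to\infty}T^{-1}\EE_r[F_T]$ is finite. Then $\chi_r=0$ on $[\phi^*_r,\infty)$.
\end{corollary}

\begin{proof}
Summing over the starting times of the cycles gives
$\EE_r[F_T]=\int_0^T\ddd t\,[1+r(T-t)]\,\eee^{-rt}\,\EE_0[f(W_t)]$, so $\phi^*_r=r\EE_P[X]$. The
triple $n=r$, $\mu=\cE_r$, $w(t)=\EE_0[F_t]$ therefore lies in $\Phi(\phi^*_r)$. Jensen's inequality
gives $G_0(k,t)\geq\eee^{kw(t)}$, so this triple has zero cost and $\chi_r(\phi^*_r)=0$. The same
inequality shows that $\lambda_r(k)=\infty$ for $k>0$, so $\chi_r$ is non-increasing by
\eqref{eq:chi}.
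\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Every well-defined functional $F_T$ of rBM satisfies the LDP. The rate function is the Legendre
transform of the threshold at which the renewal series converges, and is also given by the corrected
variational formula of \cite{HMMT19}. The same proof applies to any other process with Poissonian
resetting that satisfies the conclusion of Lemma~\ref{lem:bounded}. It does not address
non-Poissonian resetting, for which we refer to \cite{Z22}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Standard facts}
\label{app:facts}

\begin{itemize}
\item[(1)] \emph{Relative entropy} \cite{DE97}. By definition,
$h(\nu\mid\pi)=\int\log(\ddd\nu/\ddd\pi)\,\ddd\nu$ if $\nu\ll\pi$, and $h(\nu\mid\pi)=\infty$
otherwise. It is non-negative and convex in $\nu$. On a product of Polish spaces, a law
$\nu(\ddd t,\ddd y)=\mu(\ddd t)\nu_t(\ddd y)$ satisfies the chain rule
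$h(\nu\mid\pi_1\otimes\pi_2)=h(\mu\mid\pi_1)+\int\mu(\ddd t)\,h(\nu_t\mid\pi_2)$. In particular,
$h(Q^{\otimes m}\mid P^{\otimes m})=m\,h(Q\mid P)$.

\item[(2)] \emph{Fenchel--Moreau duality} \cite[Theorems 7.4 and 12.2]{R70}. Write
$U^*(k)=\sup_{\phi\in\R}\{k\phi-U(\phi)\}$. If $U\colon\R\to[0,\infty]$ is convex and not identically
infinite, then $U^{**}$ is its lower semicontinuous envelope
$\phi\mapsto\lim_{\delta\downarrow0}\inf_{|\phi'-\phi|<\delta}U(\phi')$. The intervals $\{U<\infty\}$
and $\{U^{**}<\infty\}$ have the same endpoints, and $U=U^{**}$ at all other points.

\item[(3)] \emph{Brownian motion} \cite{KS91}. The hitting time of $\pm\epsilon$ (for either sign)
has the bounded density $\epsilon(2\pi t^3)^{-1/2}\eee^{-\epsilon^2/2t}$. If $\rho$ is the exit time
from $(a,b)$, then for $x\in(a,b)$ and Borel $q\geq0$,
\begin{equation}
\EE^x\Big[\int_0^\rho q(W_t)\,\ddd t\Big]
=\int_a^b\frac{2\,((x\wedge y)-a)\,(b-(x\vee y))}{b-a}\,q(y)\,\ddd y.
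\end{equation}
The kernel is the Green function, and it is at most $(b-a)/2$. Finally, by the Engelbert--Schmidt
zero-one law \cite[Section 3.6]{KS91}, $\int_0^T|f(W_t)|\,\ddd t$ is a.s.\ finite for all $T$ if and
only if $f$ is locally integrable.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{EM11}
M.~R. Evans and S.~N. Majumdar, Diffusion with stochastic resetting,
Phys. Rev. Lett. \textbf{106}, 160601 (2011).

\bibitem{EMS20}
M.~R. Evans, S.~N. Majumdar and G.~Schehr, Stochastic resetting and applications,
J. Phys. A \textbf{53}, 193001 (2020), arXiv:1910.07993.

\bibitem{MST15}
J.~M. Meylahn, S.~Sabhapandit and H.~Touchette, Large deviations for Markov processes with
resetting, Phys. Rev. E \textbf{92}, 062148 (2015), arXiv:1510.02431.

\bibitem{HMMT19}
F.~den Hollander, S.~N. Majumdar, J.~M. Meylahn and H.~Touchette, Properties of additive
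functionals of Brownian motion with resetting, J. Phys. A \textbf{52}, 175001 (2019). Statements and
numbering refer to arXiv:1801.09909.

\bibitem{Z22}
M.~Zamparo, Statistical fluctuations under resetting: rigorous results,
J. Phys. A \textbf{55}, 484001 (2022), arXiv:2207.07521.

\bibitem{Z23}
M.~Zamparo, Large deviation principles for renewal-reward processes,
Stoch. Proc. Appl. \textbf{156}, 226 (2023), arXiv:2111.01679.

\bibitem{LMZ11}
R.~Lefevere, M.~Mariani and L.~Zambotti, Large deviations for renewal processes,
Stoch. Proc. Appl. \textbf{121}, 2243 (2011), arXiv:1009.2659.

\bibitem{MZ14}
M.~Mariani and L.~Zambotti, A renewal version of the Sanov theorem,
Electron. Commun. Probab. \textbf{19} (2014), arXiv:1402.3712.

\bibitem{M21}
C.~Monthus, Large deviations for Markov processes with stochastic resetting: analysis via the
empirical density and flows or via excursions between resets,
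J. Stat. Mech. 033201 (2021), arXiv:2009.12287.

\bibitem{CP11}
R.~Cerf and P.~Petit, A short proof of Cram\'er's theorem in $\R$,
Amer. Math. Monthly \textbf{118}, 925 (2011), arXiv:1002.3496.

\bibitem{Y22}
L.~Yu, The entropy method in large deviation theory, arXiv:2210.13121.

\bibitem{DZ98}
A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed.
(Springer, New York, 1998).

\bibitem{AS82}
M.~Aizenman and B.~Simon, Brownian motion and Harnack inequality for Schr\"odinger operators,
Comm. Pure Appl. Math. \textbf{35}, 209 (1982).

\bibitem{K59}
R.~Z. Khas'minskii, On positive solutions of the equation $\mathfrak{A}u+Vu=0$,
Theory Probab. Appl. \textbf{4}, 309 (1959).

\bibitem{DE97}
P.~Dupuis and R.~S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}
(Wiley, New York, 1997).

\bibitem{R70}
R.~T. Rockafellar, \emph{Convex Analysis} (Princeton University Press, Princeton, 1970).

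\bibitem{KS91}
I.~Karatzas and S.~E. Shreve, \emph{Brownian Motion and Stochastic Calculus}, 2nd ed.
(Springer, New York, 1991).

\end{thebibliography}

\end{document}
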